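\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CSP{\operatorname{CSP}}
\def\supp{\operatorname{supp}}
\def\Z{{\mathbb Z}}
\def\walk#1{\xrightarrow{#1}}

\begin{document}

\begin{frontmatter}
\title{Maltsev digraphs of any cardinality satisfy all linear identities that
their cycles allow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazda showed that a finite digraph with a Maltsev polymorphism has a majority
polymorphism. We remove the finiteness assumption, and we determine for every
Maltsev digraph exactly which systems of linear identities its polymorphisms can
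satisfy. The only obstructions come from the lengths of closed walks. We show
that the result does not extend to nonlinear identities, to richer signatures,
or to infinite digraphs with a quasi-Maltsev polymorphism, and we draw
consequences for the Constraint Satisfaction Problem.
\end{abstract}

\begin{keyword}
digraph \sep Maltsev polymorphism \sep majority \sep linear identity \sep CSP

\MSC[2020] 08A70 \sep 08B05 \sep 05C20 \sep 05C63
\end{keyword}
\end{frontmatter}

\section{Introduction}
The algebraic approach to the Constraint Satisfaction Problem (CSP) studies a
structure through the identities that its polymorphisms satisfy. For a finite
structure, the linear identities, those with no nested operation symbols,
already determine the complexity of the CSP (see \cite{BOP}).

Digraphs can imitate general relational structures with respect to most of the
familiar identities (see \cite{BDJN}). The Maltsev identities are the well-known
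exception: Kazda \cite{Kazda} proved that a finite digraph with a Maltsev
polymorphism has a majority polymorphism. Carvalho, Egri, Jackson and Niven
\cite{CEJN} extended the conclusion to a class of operations that includes the
minority and Pixley operations. They also showed that a finite digraph is
Maltsev iff it is totally rectangular, and that it then retracts onto a directed
path or onto a disjoint union of directed cycles. Bodirsky, Starke and Vucaj
\cite{BSV} classified finite disjoint unions of cycles by means of so-called
cyclic loop conditions. These results leave two questions. Does Kazda's theorem
hold for infinite digraphs? And what is the complete list of linear identities
that a Maltsev digraph can satisfy?

In this paper we answer both. Suppose that a system $\Sigma$ of linear
identities forces some term to be invariant under a permutation $\pi$ of its
variables, and that $G$ satisfies $\Sigma$. If $G$ has a closed walk of length
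$nc$ for every cycle length $c$ of $\pi$, then evaluating the term along these
walks gives a closed walk of length $n$. We prove that, unless $\Sigma$ forces a
constant, \emph{this is the only obstruction to satisfying $\Sigma$ in a Maltsev
digraph of any cardinality} (Theorem~\ref{thmMain}). In particular, every
totally rectangular digraph, finite or not, has Maltsev, majority, minority and
Pixley polymorphisms (Theorem~\ref{thmMajority}).

The obstruction itself is the one studied in \cite{BSV}. If $G$ is finite and
every identity has an operation symbol on both sides, one may pass to a retract,
so this case of our criterion is essentially contained in \cite{CEJN} and
\cite{BSV}. Identities with a bare variable on one side, such as the majority
identities, do not lift from retracts.

Kazda's proof passes from $G$ to a smaller factorgraph $G^+$ and uses induction.
For infinite digraphs this process need not end: the graph $G$ of the map
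$n\mapsto\lfloor n/2\rfloor$ on the nonnegative integers has $G^+\cong G$. Our
idea is to keep all the iterated factorgraphs and to build the polymorphisms on
all of them at once by Zorn's lemma. The main point is a condition ``at
infinity'' which guarantees that a partial construction can be continued.

Section~\ref{secLimits} shows that three natural strengthenings are false, and
Section~\ref{secCSP} deals with the CSP.

\section{Preliminaries}
The notes \cite{Bodirsky} cover the background on digraphs and polymorphisms.
The proof of our main theorem uses no outside results except Zorn's lemma.

A \emph{digraph} $G$ is a set $V(G)$ of any cardinality with a binary relation
$E(G)$. Loops are allowed. We write $x\to y$ for $(x,y)\in E(G)$. All walks are
directed, and $x\walk{k}y$ means that there is a walk of length $k$ from $x$ to
$y$. We let
\[
L(G)=\{n\geq 1: G\text{ has a closed walk of length }n\}.
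\]

\begin{definition}
A map $f:V(G)^n\to V(G)$, where $n\geq1$, is a \emph{polymorphism} of $G$ if
$a_1\to b_1,\dots,a_n\to b_n$ imply $f(a_1,\dots,a_n)\to f(b_1,\dots,b_n)$.
We use the following names for ternary operations:
\begin{align*}
&\text{\emph{Maltsev}:}& f(x,y,y)&\approx f(y,y,x)\approx x,\\
&\text{\emph{majority}:}& f(x,x,y)&\approx f(x,y,x)\approx f(y,x,x)\approx x,\\
&\text{\emph{minority}:}& f(x,y,y)&\approx f(y,x,y)\approx f(y,y,x)\approx x,\\
&\text{\emph{Pixley}:}& f(x,y,y)&\approx f(x,y,x)\approx f(y,y,x)\approx x.
\end{align*}
A digraph with a Maltsev polymorphism is called \emph{Maltsev}.
\end{definition}

\begin{definition}
A \emph{linear term} is a variable, or an operation symbol of positive arity
applied to variables. A \emph{system} is any set $\Sigma$ of identities between
linear terms. A digraph \emph{satisfies} $\Sigma$ if the operation symbols can
be interpreted as its polymorphisms so that all identities of $\Sigma$ hold.
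\end{definition}

We say that $\Sigma$ \emph{entails} $t\approx t'$ if one can get from $t$ to
$t'$ in finitely many steps, each of which is an identity of $\Sigma$, read in
either direction, with variables substituted for variables. Entailed identities
hold in every model of $\Sigma$.

\begin{definition}
A system $\Sigma$ is \emph{nondegenerate} if the two sides of each identity
entailed by $\Sigma$ have a variable in common. A permutation $\pi$ of
$\{1,\dots,s\}$ is a \emph{symmetry} of $\Sigma$ if $\Sigma$ entails
\[
t(x_1,\dots,x_s)\approx t(x_{\pi(1)},\dots,x_{\pi(s)})
\]
for some linear term $t$ whose variables are among $x_1,\dots,x_s$.
\end{definition}

An operation is \emph{idempotent} if $f(x,\dots,x)\approx x$. Every system that
has a model with idempotent operations and at least two elements is
nondegenerate.

\begin{definition}
A permutation $\pi$ of $\{1,\dots,s\}$ is \emph{admissible for $G$} if the
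following holds for every $n\geq 1$: if $nc\in L(G)$ for all cycle lengths $c$
of $\pi$, then $n\in L(G)$.
\end{definition}

A permutation with a fixed point is admissible for every digraph. If $G$ has a
loop, or has no closed walk of positive length, then every permutation is
admissible for $G$.

\begin{definition}[\cite{CEJN}]
A digraph is \emph{totally rectangular} if, for every $k\geq1$, the relations
$x\walk{k}y$, $x'\walk{k}y$ and $x'\walk{k}y'$ together imply $x\walk{k}y'$.
\end{definition}

\section{Maltsev digraphs have all that their cycles allow}
We first record two known necessary conditions (see \cite{CEJN} and
\cite{BSV}). Both hold because polymorphisms preserve the relations $\walk{k}$.

\begin{observation}\label{obsRectangular}
Every Maltsev digraph is totally rectangular.
\end{observation}
\begin{proof}
A Maltsev polymorphism $m$ gives $x=m(x,x',x')\walk{k}m(y,y,y')=y'$.
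\end{proof}

\begin{observation}\label{obsNecessary}
If $G$ satisfies $\Sigma$, then every symmetry of $\Sigma$ is admissible for
$G$.
\end{observation}
\begin{proof}
Let $t$ witness that $\pi$ is a symmetry, and suppose that $nc\in L(G)$ for all
cycle lengths $c$ of $\pi$. Taking every $n$-th vertex of the corresponding
closed walks, we find $a_1,\dots,a_s$ with $a_i\walk{n}a_{\pi(i)}$ for all $i$.
Then
$t(a_1,\dots,a_s)\walk{n}t(a_{\pi(1)},\dots,a_{\pi(s)})=t(a_1,\dots,a_s)$.
\end{proof}

We aim at the converse of Observation~\ref{obsNecessary}. Until
Theorem~\ref{thmMain}, fix a totally rectangular digraph $G$ and a nondegenerate
system $\Sigma$.

For walks $u=(u_0,\dots,u_k)$ and $w=(w_0,\dots,w_k)$, write $u\sim w$ if
$u_0\walk{k}w_k$. This relation is reflexive, and total rectangularity makes it
symmetric and transitive. Walks of equal length that share their first vertex,
or their last vertex, are equivalent. Let $P_k$ be the set of classes
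$[w_0,\dots,w_k]$ of walks of length $k$, and let $P$ be the disjoint union of
the sets $P_k$, $k\geq0$. We identify $P_0$ with $V(G)$. In the notation of
\cite{Kazda}, $P_1$ corresponds to $V(G^+)$, $P_2$ to $V(G^{++})$, and so on.

Define partial maps $\lambda$ and $\rho$ on $P$ by extending walks to the left
and to the right:
\begin{align*}
\lambda[w_0,\dots,w_k]&=[x,w_0,\dots,w_k]&&\text{whenever }x\to w_0,\\
\rho[w_0,\dots,w_k]&=[w_0,\dots,w_k,y]&&\text{whenever }w_k\to y.
\end{align*}
Thus $\lambda p$ is defined iff \emph{some} walk in the class $p$ extends to the
left, and similarly for $\rho$. Reversing all edges of $G$ exchanges $\lambda$
and $\rho$. From now on, asserting an equality between values of partial maps
includes asserting that both sides are defined.

\begin{lemma}\label{lemTower}
The partial maps $\lambda,\rho$ are well defined and have these properties:
\begin{enumerate}
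\item Each element of $P_{k+1}$ has a $\lambda$-preimage and a $\rho$-preimage
in $P_k$.
\item For $x,y\in V(G)$ we have $x\to y$ iff $\rho x=\lambda y$.
\item If $\lambda p$ and $\rho p$ are both defined, then
$\rho\lambda p=\lambda\rho p$.
\item If $p,p'\in P_{k+1}$ and $\rho p=\lambda p'$, then some $p''\in P_k$ has
$\lambda p''=p$ and $\rho p''=p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u\sim w$ have length $k$, and let $u_k\to y$ and $w_k\to y'$. Then
$u_0\walk{k}w_k\to y'$, so $[u,y]=[w,y']$. Hence $\rho$ is well defined, and by
symmetry so is $\lambda$. Parts (1) and (2) are immediate from the definitions.

For (3), let $p=[u]=[w]\in P_k$ with $x\to u_0$ and $w_k\to y$. There is a walk
$z$ of length $k$ from $u_0$ to $w_k$. Then $[z]=p$, and
$\rho\lambda p=[x,z,y]=\lambda\rho p$.

For (4), write $p=[u_0,\dots,u_{k+1}]$ and $p'=[w_1,\dots,w_{k+2}]$ with
$[u_0,\dots,u_{k+2}]=[w_0,\dots,w_{k+2}]$. There is a walk
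$(z_0,\dots,z_{k+2})$ from $u_0$ to $w_{k+2}$, and $p''=[z_1,\dots,z_{k+1}]$
works.
\end{proof}

\begin{definition}
A \emph{diamond set} is a set with two partial maps $\lambda,\rho$ that satisfy
part (3) of Lemma~\ref{lemTower}. A word in the letters $\lambda,\rho$ acts on
it by composition. The word has \emph{type} $(l,r)$ if it contains $l$ letters
$\lambda$ and $r$ letters $\rho$. The \emph{cone} of $p$ is the set of all
defined values $wp$, including $p$ itself. For $n\geq1$, we call $p$
\emph{$n$-periodic} if $\lambda^np=\rho^np$.
\end{definition}

The next lemma is a confluence argument of the kind familiar from rewriting.

\begin{lemma}\label{lemDiamond}
Let $p$ be an element of a diamond set.
\begin{enumerate}
\item If $\lambda^lp$ and $\rho^rp$ are defined, then
$\rho^r\lambda^lp=\lambda^l\rho^rp$.
\item Let $u,w$ be words of types $(l+n,r)$ and $(l,r+n)$, where $n\geq0$, both
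defined at $p$. Then $\rho^nup=\lambda^nwp$. In particular, $up=wp$ if $n=0$;
and if $n\geq1$ and $up=wp$, then this element is $n$-periodic.
\item If $p$ is $n$-periodic, then all words are defined at $p$ and all elements
of its cone are $n$-periodic.
\item If $p$ is $n$-periodic and $d$-periodic and $n\nmid d$, then its cone
contains an $e$-periodic element with $1\leq e<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), fill an $l\times r$ grid with diamonds.

We prove (2) by induction on $l+r$. The case $l=r=0$ is (1). Otherwise, by
symmetry, assume $l>0$. If $u$ and $w$ apply the same letter first, we remove it
and use induction at $\lambda p$ or $\rho p$. If not, then $\lambda p$ is
defined, and one of the words starts by applying $\rho^i$ and then $\lambda$. By
(1) we may move this $\lambda$ to the start without changing the type or the
value, and we are back in the previous situation.

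For (3), part (1) gives
$\rho^n\lambda p=\lambda\rho^np=\lambda^n\lambda p$. So $\lambda p$ is
$n$-periodic, and likewise $\rho p$. Now use induction on the length of a word.

For (4), write $d=jn+e$ with $1\leq e<n$. By (2) and (3), we have
$\lambda^{jn}p=\rho^{jn}p$. This element $p'$ satisfies
$\lambda^ep'=\lambda^dp=\rho^dp=\rho^ep'$.
\end{proof}

\begin{lemma}\label{lemClosed}
If $P$ contains an $n$-periodic element, then $n\in L(G)$.
\end{lemma}
\begin{proof}
Let $p$ be $n$-periodic and put $p_i=\lambda^{n-1-i}\rho^ip$ for $0\leq i<n$.
These elements lie in the same $P_k$ and satisfy $\rho p_i=\lambda p_{i+1}$,
with indices modulo $n$. If $k>0$, then Lemma~\ref{lemTower}(4) gives
$p_i'\in P_{k-1}$ with $\lambda p_i'=p_i$ and $\rho p_i'=p_{i+1}$, so again
$\rho p_i'=\lambda p_{i+1}'$. After $k$ such steps we have such a family in
$P_0$. By Lemma~\ref{lemTower}(2) it is a closed walk of length $n$.
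\end{proof}

We now bring in $\Sigma$, using a version of the free structure of \cite{BBKO}.
An \emph{expression} over a set $X$ is a linear term with elements of $X$, its
\emph{entries}, substituted for the variables. Let $T(X)$ be the set of
expressions over $X$ modulo the equivalence generated by all instances of
identities from $\Sigma$. Any map $X\to Y$, applied to the entries, preserves
this equivalence. In particular, if we rename the entries of two equivalent
expressions injectively as variables, we get an identity entailed by $\Sigma$.

\begin{lemma}\label{lemSupport}
Let $X$ be a set and $q\in T(X)$.
\begin{enumerate}
\item Distinct elements of $X$ are inequivalent, so we may regard $X$ as a
subset of $T(X)$.
\item There is a least set $\supp q\subseteq X$ that contains all entries of
some expression for $q$. It is finite and nonempty.
\item Let $g$ be a partial map from $X$ to $Y$ defined on $\supp q$. Applying
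$g$ to any expression for $q$ whose entries lie in the domain of $g$ gives the
same element $gq\in T(Y)$, and $\supp gq\subseteq g(\supp q)$.
\item If, moreover, $|\supp gq|=|\supp q|$, then $g$ maps $\supp q$ bijectively
onto $\supp gq$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds by nondegeneracy. For (2), take two expressions for $q$, with
sets of entries $A$ and $B$. By nondegeneracy, $A\cap B\neq\emptyset$. Choose a
map $X\to X$ that fixes $A$ pointwise and sends all other elements into
$A\cap B$. It leaves the first expression unchanged, so it turns the second into
an expression for $q$ with entries in $A\cap B$. Hence an expression with the
fewest distinct entries gives the least set. For (3), extend $g$ to a total map.
Part (4) follows from (3) by counting.
\end{proof}

Let $Q_k=T(P_k)$ and let $Q\supseteq P$ be the disjoint union of the sets $Q_k$.
For $q\in Q$, define $\lambda q$ by Lemma~\ref{lemSupport}(3) if $\lambda$ is
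defined on all of $\supp q$, and leave it undefined otherwise. Do the same for
$\rho$. On $P$, these are the old partial maps, with the old domains. If
$\lambda q$ and $\rho q$ are defined, then $\rho\lambda p=\lambda\rho p$ for all
$p\in\supp q$, and so $\rho\lambda q=\lambda\rho q$. Thus $Q$ is a diamond set.

We want to retract $Q$ onto $P$. A \emph{$\rho$-ray} is an infinite sequence
$(q_k)_{k\geq k_0}$ with $q_k\in Q_k$ and $q_{k+1}=\rho q_k$, and a
\emph{$\lambda$-ray} is defined in the same way. The conditions on rays in the
following definition take the place of finiteness.

\begin{definition}\label{defPartial}
A \emph{partial retraction} is a map $h:A\to P$, where
$P\subseteq A\subseteq Q$, such that:
\begin{enumerate}
\item $h$ is the identity on $P$ and maps $A\cap Q_k$ into $P_k$.
\item If $q\in A$ and $\lambda q$ is defined, then $\lambda q\in A$ and
$h(\lambda q)=\lambda h(q)$. The same holds for $\rho$.
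\item Every $\rho$-ray $(q_k)$ in $A$ satisfies at least one of the following:
\begin{itemize}
\item[(a)] $h(q_k)\in\supp q_k$ for all large $k$;
\item[(b)] there is an infinite walk $v_0\to v_1\to\cdots$ in $G$ such that
$h(q_k)=[v_0,\dots,v_k]$ for all large $k$.
\end{itemize}
\item Every $\lambda$-ray in $A$ satisfies (a), or satisfies (b) with a walk
$\cdots\to v_{-1}\to v_0$ and $h(q_k)=[v_{-k},\dots,v_0]$.
\end{enumerate}
\end{definition}

Conditions (3) and (4) depend only on the tails of rays. The next two lemmas
extend a partial retraction $h:A\to P$ in two complementary situations.

\begin{lemma}\label{lemDown}
If some $q\in Q\setminus A$ has $\lambda q\in A$ or $\rho q\in A$, then $h$
extends to a partial retraction with a larger domain.
\end{lemma}
\begin{proof}
By symmetry, assume that $\lambda q\in A$. Let $q\in Q_{k_0}$ and put
$q_k=\rho^{k-k_0}q$ for as long as this is defined. By
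Lemma~\ref{lemDiamond}(1), $\lambda q_k=\rho^{k-k_0}\lambda q\in A$ for all
these $k$.

Suppose first that, for some $k$, we have $q_k\notin A$ while $\rho q_k$ is
undefined or lies in $A$. If $\rho q_k$ is undefined, use
Lemma~\ref{lemTower}(1) to choose $p\in P_k$ with $\lambda p=h(\lambda q_k)$. If
$\rho q_k\in A$, then
\[
\rho h(\lambda q_k)=h(\rho\lambda q_k)=h(\lambda\rho q_k)=\lambda h(\rho q_k),
\]
and Lemma~\ref{lemTower}(4) gives $p\in P_k$ with $\lambda p=h(\lambda q_k)$ and
$\rho p=h(\rho q_k)$. In both cases, setting $h(q_k)=p$ gives a partial
retraction on $A\cup\{q_k\}$, since every ray in this set has a tail in $A$.

Otherwise, $(q_k)$ is a $\rho$-ray disjoint from $A$, and $(\lambda q_k)$ is a
$\rho$-ray in $A$. We claim that there are $k_1\geq k_0$ and $p_k\in P_k$, for
$k\geq k_1$, such that
\begin{equation}\label{eqRay}
\rho p_k=p_{k+1},\qquad \lambda p_k=h(\lambda q_k),
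\end{equation}
and such that the assignment $q_k\mapsto p_k$ satisfies (a) or (b).

If the ray $(\lambda q_k)$ satisfies (b), then
$h(\lambda q_k)=[v_0,\dots,v_{k+1}]$ for an infinite walk $v$ and all large $k$.
We take $p_k=[v_1,\dots,v_{k+1}]$. Then \eqref{eqRay} and (b) hold.

Now let the ray $(\lambda q_k)$ satisfy (a). The numbers $|\supp q_k|$ do not
increase. Choose $k_1$ so that they are constant from $k_1$ on and
\[
h(\lambda q_{k_1})\in\supp\lambda q_{k_1}\subseteq\lambda(\supp q_{k_1}).
\]
Pick $p_{k_1}\in\supp q_{k_1}$ with $\lambda p_{k_1}=h(\lambda q_{k_1})$, and
put $p_{k+1}=\rho p_k$. By Lemma~\ref{lemSupport}(4), each $p_k$ is defined and
lies in $\supp q_k$, so (a) holds. By induction,
\[
\lambda p_{k+1}=\rho\lambda p_k=\rho h(\lambda q_k)=h(\lambda q_{k+1}).
\]
This proves the claim.

Add the elements $q_k$, $k\geq k_1$, to $A$ and set $h(q_k)=p_k$. Condition (2)
holds by \eqref{eqRay}. A $\rho$-ray through a new element is a tail of $(q_k)$,
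and a $\lambda$-ray through a new element enters $A$ at the next step. So (3)
and (4) hold as well.
\end{proof}

\begin{lemma}\label{lemNew}
Let all symmetries of $\Sigma$ be admissible for $G$. If $A\neq Q$ and no
$q\in Q\setminus A$ has $\lambda q\in A$ or $\rho q\in A$, then $h$ extends to a
partial retraction with a larger domain.
\end{lemma}
\begin{proof}
Choose $q\in Q\setminus A$ with $|\supp q|$ least possible. The cone of $q$ is
disjoint from $A$, so all its elements have supports of this same size. By
Lemma~\ref{lemSupport}(4), every word $w$ defined at $q$ is defined on $\supp q$
and maps it bijectively onto $\supp wq$. Note also that $uq=wq$ forces the words
$u$ and $w$ to have equal length, because the sets $Q_k$ are disjoint.

Suppose first that the cone of $q$ has no periodic element. Pick $a\in\supp q$
and put $h(wq)=wa$ for all words $w$ defined at $q$. If $uq=wq$, then $u$ and
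$w$ have the same type by Lemma~\ref{lemDiamond}(2), and so $ua=wa$ by the same
lemma. Hence $h$ is well defined. It satisfies (1) and (2), and all new rays
satisfy (a).

Now let $n$ be least such that the cone of $q$ has an $n$-periodic element.
Replacing $q$ by this element, we may assume that $q$ is $n$-periodic. Then all
words are defined at $q$, and hence at every element of $\supp q$.

We show that $n\in L(G)$. Let $\supp q=\{a_1,\dots,a_s\}$, listed without
repetition, and write $q=t(a_1,\dots,a_s)$ for a linear term $t$. Both
$\lambda^n$ and $\rho^n$ map $\supp q$ bijectively onto the support of
$\lambda^nq=\rho^nq$. So there is a permutation $\pi$ with
\[
\rho^na_i=\lambda^na_{\pi(i)}\qquad(i=1,\dots,s).
\]
The elements $b_i=\lambda^na_i$ are distinct, and in $Q$ we have
\[
t(b_1,\dots,b_s)=\lambda^nq=\rho^nq=t(b_{\pi(1)},\dots,b_{\pi(s)}).
\]
Thus $\pi$ is a symmetry of $\Sigma$. The value of a word at $a_i$ depends only
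on its type, so induction on $j$ gives
$\rho^{nj}a_i=\lambda^{nj}a_{\pi^j(i)}$. If $i$ lies on a cycle of $\pi$ of
length $c$, then $a_i$ is therefore $nc$-periodic, and $nc\in L(G)$ by
Lemma~\ref{lemClosed}. As $\pi$ is admissible, $n\in L(G)$.

Take a walk $(v_i)_{i\in\Z}$ with $v_{i+n}=v_i$ for all $i$, and let $q\in Q_k$.
Every element of the cone of $q$ has the form $\lambda^l\rho^rq$, and we put
\[
h(\lambda^l\rho^rq)=[v_{-l},\dots,v_{k+r}].
\]
Suppose that $\lambda^l\rho^rq=\lambda^{l'}\rho^{r'}q$ with $l>l'$. Then
$l+r=l'+r'$. By parts (2) and (3) of Lemma~\ref{lemDiamond}, this element is
both $(l-l')$-periodic and $n$-periodic. By part (4) and the minimality of $n$,
the number $n$ divides $l-l'$. So the two walks assigned to the element are
identical, and $h$ is well defined. It satisfies (1) and (2), and all new rays
satisfy (b).
\end{proof}

We can now put the pieces together.

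\begin{theorem}\label{thmMain}
Let $G$ be a totally rectangular digraph of any cardinality, for example a
Maltsev digraph, and let $\Sigma$ be a nondegenerate system of linear
identities. Then $G$ satisfies $\Sigma$ iff every symmetry of $\Sigma$ is
admissible for $G$.
\end{theorem}
\begin{proof}
One direction is Observation~\ref{obsNecessary}. Suppose that all symmetries are
admissible.

The identity map on $P$ is a partial retraction, with all rays satisfying (a).
The union of a chain of partial retractions is again one: by condition (2), a
ray lies entirely in any domain that contains its first element. By Zorn's lemma
there is a maximal partial retraction $h$. By Lemmas~\ref{lemDown} and
\ref{lemNew}, its domain is $Q$.

Interpret each operation symbol $f$ on $V(G)=P_0$ by
\[
f^G(a_1,\dots,a_n)=h(f(a_1,\dots,a_n)).
\]
The two sides of an instance of an identity from $\Sigma$ are the same element
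of $Q_0$, and $h$ fixes $P_0$. So these operations satisfy $\Sigma$.

Finally, let $a_i\to b_i$ for $i=1,\dots,n$, and put $q=f(a_1,\dots,a_n)$ and
$q'=f(b_1,\dots,b_n)$. By Lemma~\ref{lemTower}(2), $\rho a_i=\lambda b_i$ for
all $i$, so $\rho q=\lambda q'$. Hence
$\rho h(q)=h(\rho q)=h(\lambda q')=\lambda h(q')$, which means that
$h(q)\to h(q')$. Thus $f^G$ is a polymorphism.
\end{proof}

\begin{corollary}\label{corAll}
For a system $\Sigma$ of linear identities, the following are equivalent:
\begin{enumerate}
\item Every totally rectangular digraph satisfies $\Sigma$.
\item Every finite disjoint union of directed cycles satisfies $\Sigma$.
\item $\Sigma$ is nondegenerate and each of its symmetries has a fixed point.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Theorem~\ref{thmMain}. Assume
(2). An entailed identity whose sides share no variable would give a constant
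endomorphism of the directed $2$-cycle, which is impossible. If $t$ witnesses
that $\pi$ is a symmetry, consider the digraph with edges $i\to\pi(i)$. It has a
loop at $t(1,\dots,s)$, so $\pi$ has a fixed point.
\end{proof}

\begin{theorem}\label{thmMajority}
For a digraph $G$ of any cardinality, the following are equivalent: $G$ is
totally rectangular; $G$ is Maltsev; $G$ has a minority polymorphism; $G$ has a
Pixley polymorphism. Every such digraph has a majority polymorphism.
\end{theorem}
\begin{proof}
Minority and Pixley operations are Maltsev, and Maltsev digraphs are totally
rectangular. Conversely, on any set consider the operation that obeys the
majority, minority or Pixley identities and returns its first argument when the
three arguments are distinct. It commutes with all permutations of the set, so
it is a polymorphism of every union of disjoint cycles on that set. Now apply
Corollary~\ref{corAll}.
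\end{proof}

Thus Maltsev digraphs form a first-order axiomatizable class. Also, the variety
generated by the polymorphism algebra of an arbitrary digraph is arithmetical as
soon as it is congruence permutable.

For another example, let $\Gamma$ be a permutation group on $\{1,\dots,n\}$, and
let $\Sigma$ say that $f$ is idempotent and invariant under permuting its
arguments by $\Gamma$. The minimum operation on a chain shows that $\Sigma$ is
nondegenerate. Every element of $\Gamma$ is a symmetry. Conversely, every
symmetry acts on the arguments of its witnessing term as some element of
$\Gamma$ does. So all Maltsev digraphs satisfy $\Sigma$ iff every element of
$\Gamma$ has a fixed point. No common fixed point is needed: one may take
$\Gamma$ generated by $(12)(34)$ and $(34)(56)$.

To complete the classification, let $\Sigma$ be degenerate. If it entails
$x\approx y$, then it holds only in digraphs with at most one vertex. Otherwise,
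\emph{a Maltsev digraph $G$ with an edge satisfies $\Sigma$ iff it has a loop}.
The loop is necessary because $\Sigma$ forces a constant endomorphism. For the
converse, call a symbol $f$ constant if $\Sigma$ entails
$f(x,\dots,x)\approx f(y,\dots,y)$. In each identity of $\Sigma$, a constant
symbol occurs on both sides or on neither. Interpret the constant symbols by the
vertex with the loop. The remaining identities form a nondegenerate system,
which $G$ satisfies by Theorem~\ref{thmMain}. The same argument, using any
vertex, shows that edgeless digraphs satisfy $\Sigma$.

\section{The hypotheses are needed}\label{secLimits}
Our results concern linear identities, a single binary relation, and an
idempotent Maltsev operation. We examine these restrictions in turn.

\begin{proposition}
There are Maltsev digraphs $G,G'$ on three vertices with $L(G)=L(G')$ such that
$G$ has a Maltsev polymorphism with $m(m(x,y,z),z,y)\approx x$, while $G'$ has
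none.
\end{proposition}
\begin{proof}
Let $G$ consist of three loops, with $m=x-y+z$ on $\Z_3$. Let $G'$ have the
edges $a\to a$, $b\to a$ and $c\to c$. It is the graph of a function, hence
totally rectangular, hence Maltsev. The identity would make $x\mapsto m(x,a,c)$
injective. But $m(b,a,c)\to m(a,a,c)=c$ forces $m(b,a,c)=c=m(a,a,c)$.
\end{proof}

\begin{proposition}
Let $\tau$ be a relational signature. Every $\tau$-structure with a Maltsev
polymorphism has a majority polymorphism iff $\tau$ has only unary symbols or
consists of a single binary symbol.
\end{proposition}
\begin{proof}
Unary relations are preserved by any majority operation that always returns one
of its arguments. A single binary symbol is covered by
Theorem~\ref{thmMajority}. In the counterexamples below, $x+y+z$ is a Maltsev
polymorphism, and symbols that we do not mention denote full relations.

A symbol of arity at least three can be interpreted on $\Z_2$ by the equation
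$x_1+x_2+x_3=1$. The only majority operation on $\Z_2$ does not preserve this
relation.

In the remaining case, $\tau$ has a binary symbol and a second symbol of arity
one or two. On $\Z_2^3$, interpret the first by the edges
$(a_1,a_2,a_3)\to(a_2,a_3,a_4)$, and the second by $U=\{a:a_1+a_2+a_3=1\}$ or by
$U\times U$. Two vertices agree in the third coordinate iff they reach a common
vertex in two steps, and dually for the first coordinate. Vertices $x,y$ agree
in the second coordinate iff some vertex shares an out-neighbour with $x$ and an
in-neighbour with $y$. Every polymorphism preserves these three equivalences, so
a majority polymorphism is the coordinatewise majority. But this sends
$100,010,001\in U$ to $000\notin U$.
\end{proof}

The \emph{quasi-Maltsev} and \emph{quasi-majority} identities are obtained from
the Maltsev and majority identities by replacing the bare variable $x$ with
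$f(x,x,x)$. A finite digraph with a quasi-Maltsev polymorphism has a Maltsev
core, so it has a quasi-majority polymorphism by Kazda's theorem. This form of
the theorem does not survive the passage to infinite digraphs. Our
counterexample uses paths with zigzags to encode a relation, an idea taken from
\cite{FV} and \cite{BDJN}.

\begin{proposition}
There is a countable, locally finite digraph with a quasi-Maltsev polymorphism
and no quasi-majority polymorphism.
\end{proposition}
\begin{proof}
Let $R=\{b\in\Z_2^4:b_1+b_2+b_3+b_4=1\}$ and $S=\Z_2\times R$. For $r\geq1$ we
build a digraph $H_r$ from blocks $n=1,2,\dots$, each having rows $0,\dots,14$.
Row $j$ of block $n$ has \emph{height} $15n+j$. In block $n$, row $0$ is a copy
of $\Z_2$ and row $14$ is a copy of $R$. Rows $1,4,7,10,13$ are copies of $S$,
and the other rows are copies of $S\times\Z_{2n}$. The $S$-coordinate of a
vertex is its \emph{label}. Every edge raises the height by one, and the edges
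are as follows:
\begin{itemize}
\item $a\to(a,b)$ from row $0$ to row $1$, and $(a,b)\to b$ from row $13$ to row
$14$;
\item all edges from row $14$ to row $0$ of the next block;
\item for $i=1,\dots,4$, the three layers of \emph{gate $i$}, leading from row
$3i-2$ to row $3i+1$. For each label $\ell=(a,b)$ these are
\[
\ell\to(\ell,0),\qquad(\ell,j)\to(\ell,j+d)\ \text{ for }|d|\leq r,\qquad
(\ell,n(a+b_i))\to\ell .
\]
\end{itemize}
Here $n(a+b_i)\in\Z_{2n}$ is $0$ if $a=b_i$, and $n$ otherwise. Let $H$ be the
disjoint union of all $H_r$.

The natural identification of vertices gives homomorphisms $H_r\to H_{3r}$,
which combine into an endomorphism $e$ of $H$. Every row is closed under
$x-y+z$, and this operation takes three edges between the same two rows of $H_r$
to an edge of $H_{3r}$. Call two vertices \emph{parallel} if they have the same
height in the same $H_r$. Put
\[
m(x,y,z)=
\begin{cases}
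e(x-y+z)&\text{if $x,y,z$ are all parallel,}\\
e(z)&\text{if $x$ is parallel to $y$ but not to $z$,}\\
e(x)&\text{otherwise.}
\end{cases}
\]
Two edges have parallel tails iff they have parallel heads, so $m$ is a
polymorphism. It satisfies $m(x,y,y)=m(y,y,x)=e(x)=m(x,x,x)$.

Suppose that $M$ is a quasi-majority polymorphism of $H$, and let
$g(x)=M(x,x,x)$. As $H_1$ is weakly connected, $g$ maps it into a single $H_r$
and shifts all heights by the same number $c$.

In a block $n>r$ of $H_r$, a walk with label $(a,b)$ can cross gate $i$ only if
$a=b_i$. No $b\in R$ has four equal coordinates, so no walk leads from row $1$
to row $13$ of such a block. Consequently, a walk of length $25$ that starts in
such a block must start in row $2$. On the other hand, $H_1$ has a walk of
length $25$ from row $2$ of any block to row $12$ of the next one: use the label
$(0,1000)$ in the first block and $(0,0001)$ in the second. Hence $15$ divides
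$c$. Fix $n$ with $n'=n+c/15>r$. Then $g$ maps block $n$ of $H_1$ into block
$n'$ of $H_r$, preserving rows.

Think of a directed path with $14$ edges as running through the rows of a block.
Let $Z_i$ be the oriented path obtained from it by replacing the middle edge of
each gate other than gate $i$ by a zigzag of $2n+1$ edges, alternately forward
and backward. For each $b\in R$, block $n$ of $H_1$ contains a homomorphic image
of $Z_i$ with label $(b_i,b)$, leading from $b_i$ in row $0$ to $b$ in row $14$.
In block $n'$ of $H_r$, an image of $Z_i$ that starts at $a$ in row $0$ ends at
some $b$ in row $14$. It keeps the label $(a,b)$ throughout and crosses gate $i$
without a zigzag, so $a=b_i$.

Apply $M$ to the three images of $Z_i$ that end at $1000$, $0100$ and $0010$ in
block $n$ of $H_1$. At least two of them start at the vertex $0$ of row $0$. We
get an image of $Z_i$ from $g(0)$ to $b=M(1000,0100,0010)$. Therefore $b$ lies
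in row $14$ of block $n'$, and $b_i=g(0)$ for all four $i$. This contradicts
$b\in R$.
\end{proof}

\section{Maltsev digraphs and the CSP}\label{secCSP}
In this section all structures are finite. Let $G_c$ be $G$ together with all
one-element unary relations. Its polymorphisms are the idempotent polymorphisms
of $G$, and $\CSP(G_c)$ asks whether a given partial map into $G$ extends to a
homomorphism. Kazda \cite{Kazda} deduced from his theorem that this problem is
in logarithmic space when $G$ is Maltsev. We can locate it more precisely in the
order given by primitive positive (pp-) constructions.

We use three facts from \cite{BOP}. A structure $\mathbb A$ pp-constructs
$\mathbb B$ iff the polymorphisms of $\mathbb B$ satisfy every system that those
of $\mathbb A$ satisfy and in which no side of an identity is a bare variable.
Homomorphically equivalent structures pp-construct each other. Finally, a core
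pp-constructs its expansion by all one-element relations.

\begin{corollary}
Let $G$ be a finite Maltsev digraph with at least two vertices.
\begin{enumerate}
\item If $G$ has a loop or has no directed cycle, then $G_c$ and the digraph
consisting of one edge between two distinct vertices pp-construct each other.
\item Otherwise, $G_c$ and the core of $G$, which is a disjoint union of
directed cycles, pp-construct each other.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $C$ be the single edge in case (1), and the core of $G$ in case (2). In the
latter case, $C$ is a union of cycles by the retraction theorem of \cite{CEJN},
and $L(C)=L(G)$. In both cases, $C$ is a Maltsev core with at least two vertices
and has the same admissible permutations as $G$. A system that includes
idempotence of all its symbols and holds in $G$ or in $C$ is nondegenerate. By
Theorem~\ref{thmMain}, it holds in both. So $G_c$ and $C_c$ pp-construct each
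other, and so do $C_c$ and $C$.
\end{proof}

The classification of unions of cycles in \cite{BSV} therefore also classifies
finite Maltsev digraphs with constants.

Recall that arc consistency solves $\CSP(G_c)$ iff $G$ has idempotent totally
symmetric polymorphisms of all arities (see \cite{FV} and \cite{DP}). Every
permutation is a symmetry of the corresponding system, and a cyclic permutation
of length $n\in L(G)$ is admissible only if $G$ has a loop. So, for a Maltsev
digraph $G$, arc consistency solves $\CSP(G_c)$ exactly when $G$ has a loop or
has no directed cycle.

\section{Conclusions and open problems}
Kazda \cite{Kazda} asked which implications between polymorphism conditions hold
for digraphs but not for general structures. Theorem~\ref{thmMain} and
Corollary~\ref{corAll} settle this question when the hypothesis is a Maltsev
polymorphism and the conclusion is linear, and they do so for digraphs of every
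cardinality.

Section~\ref{secLimits} leaves two problems. Which nonlinear identities can be
satisfied in all Maltsev digraphs? And which linear identities follow from a
quasi-Maltsev polymorphism of an infinite digraph?

Finally, our polymorphisms come from Zorn's lemma. We do not know whether a
Borel digraph with a Borel Maltsev polymorphism must have a Borel majority
polymorphism.

\end{document}
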